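# Equivalence of finite-copying tree transducers over free and linear groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Löbel, Luttenberger and Seidl proved that equivalence of linear tree transducers with output in a free group is decidable in polynomial time. We remove the linearity restriction: deterministic polynomial time suffices for transducers that process each input node at most $k$ times, for every fixed $k$. The transducers may be partial and may use regular look-ahead. The result holds for a finitely generated matrix group exactly when its compressed word problem is in P. For output in a free monoid we obtain running time $(nk)^{O(k^2)}$, so the problem is EXPTIME-complete when $k$ is given in unary. Without a bound on copying, equivalence over a nonabelian free group is Ackermann-complete. The main tool is a polynomial-size test set for multiple context-free grammars of fixed dimension.

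## 1. Introduction

### 1.1 The problem

Let $\Sigma$ be a ranked input alphabet and $\Gamma$ an output alphabet. The alphabet $\Sigma$ is part of the input, and its ranks are unbounded. A *transducer* $M$ consists of:

- a finite set $Q$ of states;
- a *look-ahead automaton* $P$, which is a complete deterministic bottom-up tree automaton, given by its list of transitions;
- an *axiom*, which is a word over $\Gamma\cup\{q(x_1):q\in Q\}$;
- for each $q\in Q$ and each transition $\theta: f(p_1,\dots,p_m)\to p$ of $P$, at most one *rule* $\mathrm{rhs}(q,\theta)$, which is a word over $\Gamma\cup\{q'(x_i):q'\in Q,\ 1\le i\le m\}$.

The symbols $q'(x_i)$ are *calls*. Let $\theta$ be the transition that $P$ takes at the root of $t=f(t_1,\dots,t_m)$. The word $q(t)\in\Gamma^*$ is obtained from $\mathrm{rhs}(q,\theta)$ by replacing each call $q'(x_i)$ by $q'(t_i)$. It is undefined if the rule is missing or one of these words is undefined. The output $M(t)$ is obtained from the axiom in the same way, with $x_1=t$.

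The transducer is *total* if no rule is missing. It has *no look-ahead* if $P$ has one state.

For $t$ in the domain of $M$, every node has a *call sequence*. At the root, this is the list of states called in the axiom. If a node has sequence $q_1\cdots q_l$ and transition $\theta$, the sequence of its $i$-th child is the list of states called on $x_i$ in $\mathrm{rhs}(q_1,\theta)\cdots\mathrm{rhs}(q_l,\theta)$, with repetitions. The transducer is *$k$-copying* if all call sequences have length at most $k$ [11].

Linear transducers are 1-copying. Every MSO-definable tree-to-word function is computed by a $k$-copying transducer for some $k$ [9].

Fix a monoid $S$ and a morphism $\varphi:\Gamma^*\to S$.

> **Equivalence over $S$.** The input consists of transducers $M_1,M_2$ and a nondeterministic tree automaton $\mathcal B$, of total size $n\ge2$. Decide whether, for every $t\in L(\mathcal B)$, either both outputs are undefined, or both are defined and $\varphi(M_1(t))=\varphi(M_2(t))$.

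For a group, $\Gamma$ is a finite generating set closed under inverses. For free groups and free monoids, $\Gamma$ may be part of the input.

A *straight-line program* (SLP) is an acyclic context-free grammar with one rule per nonterminal. The *compressed word problem* $\mathrm{CWP}(G)$ asks whether the word generated by an SLP equals $1$ in the group $G$.

### 1.2 Previous results

**Linear transducers.** Boiret and Palenta [7] gave a polynomial-time algorithm over free monoids. Löbel, Luttenberger and Seidl [15] extended it to free groups. Both algorithms normalize the order in which subtrees are processed and then apply Plandowski's algorithm for morphism equivalence on context-free languages [17]. Seidl, Maneth and Kemper [22] had given a randomized algorithm, for bounded ranks, based on linear algebra.

**Finite copying.** Over free monoids, Engelfriet and Maneth [10] proved decidability using Parikh's theorem. This method gives a coNEXPTIME bound for copyless models, as worked out by Alur and D'Antoni for streaming tree transducers [2]. To our knowledge, no deterministic polynomial-time algorithm was known for any $k\ge2$, even over free monoids.

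**Unrestricted copying.** Equivalence is decidable over free monoids and free groups [22]. For monadic input, where all ranks are at most 1, an Ackermannian upper bound follows from Benedikt, Duff, Sharad and Worrell [6]. Their matching lower bound concerns polynomial automata, not transducers. The best lower bound we know for transducers is EXPTIME-hardness, which comes from comparing domains.

### 1.3 New results

**Theorem 1.** *Fix $k\ge1$ and a finitely generated subgroup $G$ of $\mathrm{GL}_d(\mathbb F)$, where $\mathbb F$ is any field. Equivalence of $k$-copying transducers over $G$ reduces in deterministic polynomial time to a conjunction of instances of $\mathrm{CWP}(G)$. Conversely, $\mathrm{CWP}(G)$ reduces to equivalence of total linear transducers over $G$.*

*In particular, for every fixed $k$, equivalence of $k$-copying transducers over free groups is in P.*

The main theorem of [15] is the special case with $k=1$, a free group, no look-ahead, and a top-down deterministic $\mathcal B$. Theorem 1 also gives polynomial time over right-angled Artin groups, Coxeter groups and finitely generated nilpotent groups. These groups are linear and their compressed word problems are in P [16].

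Call a transducer *copyless* if no call is repeated in the axiom and, for each $\theta$, no call is repeated in the words $\mathrm{rhs}(q,\theta)$, $q\in Q$, taken together.

**Theorem 2.** *Over free monoids, equivalence of $k$-copying transducers is decidable in deterministic time $(nk)^{O(k^2)}$. The problem is EXPTIME-complete when $k$ is part of the input in unary. Equivalence of copyless transducers over free monoids is in EXPTIME.*

The copying bound in Theorem 1 cannot be dropped.

**Theorem 3.** *Over a free group of rank at least two:*

*(a) equivalence of $k$-copying transducers is PSPACE-hard when $k$ is given in unary;*

*(b) equivalence of arbitrary transducers is Ackermann-complete.*

*Both lower bounds hold for total transducers without look-ahead, on monadic input, with $\mathcal B$ accepting all trees. The upper bound in (b) also holds over free monoids.*

### 1.4 Method and credit

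We do not normalize the transducers. We show that if they differ, then they differ on one of polynomially many compressed inputs. The reason is that a counterexample with many independently replaceable parts remains a counterexample after some nonempty set of replacements.

This scheme, with default derivations and least paths, follows the test sets for context-free languages of Karhumäki, Plandowski and Rytter [13, 17]. In our setting, each replaceable part contributes several strings to the output, and the strings of different parts interleave arbitrarily. Lemmas 4 and 5 handle this.

Lemma 4 combines two ideas from the study of branching programs:

- Ramsey-type restriction to a regular reading order [3, 5];
- dimension bounds for products of invertible matrices [1].

For finite groups, it is closely related to the superlinear lower bounds for computing AND by permutation branching programs [5, 8]. Lemma 5 uses the standard encoding of words as polynomials, as in [18]. Theorem 3(b) adapts the arguments of [6], replacing multiplication by commutators as in [4].

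## 2. The last vertex of a cube

A *read-$r$ pair in $\mu$ bits* over a monoid $S$ is a pair of products $U(z),V(z)$, where $z\in\{0,1\}^\mu$. Each factor is either a constant from $S$ or a *variable factor* $g(z_i)$ with $g:\{0,1\}\to S$. Each bit has at most $r$ variable factors in the two products together. The order of the factors is arbitrary but does not depend on $z$.

We call $\mu$ a *cube bound* for $(S,r)$ if every read-$r$ pair in $\mu$ bits over $S$ satisfies
$$
\bigl(U(z)=V(z)\text{ for all }z\ne0\bigr)\ \Longrightarrow\ U(0)=V(0).
$$

**Lemma 4.** *For all $d,r\ge1$, there is a cube bound for $(\mathrm{GL}_d(\mathbb F),r)$ that depends only on $d$ and $r$. For fixed $d$, it is at most $2^{2^{O(r)}}$.*

*Proof.* Put $s=d^{4r+1}+1$, $c=4^r$ and $\mu=c^{cs}$. By Ramsey's theorem, every colouring of the pairs of a $\mu$-element set with $c$ colours has a monochromatic subset of size $s$.

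Suppose that $W(z)=U(z)V(z)^{-1}$ equals $1$ for all $z\ne0$, but $W(0)\ne1$.

*Normalization.* Add trivial variable factors and absorb the constants into neighbouring factors. This gives
$$
W(z)=g_1(z_{i_1})\cdots g_T(z_{i_T}),
$$
where each of the *labels* $1,\dots,\mu$ occurs exactly $r$ times in $i_1\cdots i_T$. Put
$$
w_t=g_1(0)\cdots g_t(0),\qquad c_t=w_{t-1}\,g_t(1)\,w_t^{-1}.
$$
For a set $I$ of labels, let $C(I)$ be the product, in order, of the $c_t$ with $i_t\in I$. Since $w_{t-1}g_t(0)w_t^{-1}=1$, telescoping gives $C(I)=W(\mathbf 1_I)W(0)^{-1}$. Hence
$$
C(I)=g:=W(0)^{-1}\ne1\qquad\text{for every nonempty }I. \tag{1}
$$

*Making the order regular.* Colour each pair of labels $i<j$ by the word in $\{0,1\}^{2r}$ that records how their occurrences interleave. Keep a monochromatic set of $s$ labels and rename them $1,\dots,s$ in increasing order. Delete all $c_t$ with other labels. Equation (1) still holds.

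Write $\mathrm{pos}(i,p)$ for the position of the $p$-th occurrence of $i$ in the remaining label word. For $i<j$, the relative order of $\mathrm{pos}(i,p)$ and $\mathrm{pos}(j,q)$ now depends only on $p$ and $q$.

Consider a maximal run of equal labels $b$ whose two neighbours have labels $a,a'<b$. Let these neighbours be at $\mathrm{pos}(a,p)$ and $\mathrm{pos}(a',p')$, and let the run contain $\mathrm{pos}(b,q)$. The pairs $a<b$ and $a<s$ have the same colour, as do $a'<b$ and $a'<s$. Therefore
$$
\mathrm{pos}(a,p)<\mathrm{pos}(s,q)<\mathrm{pos}(a',p').
$$
Every position between the two neighbours has label $b$, so $b=s$. Symmetrically, a maximal run with two larger neighbours has label $1$.

The label word therefore changes direction at most $2r$ times. It splits into $h\le2r+1$ segments, each nondecreasing or nonincreasing.

*A rank bound.* For $0\le i\le s$, let $p_l(i)$ be the product of the $c_t$ in segment $l$ whose label is at most $i$. For all $0\le i,j\le s$, define
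$$
E_l(i,j)=\begin{cases}p_l(i)^{-1}p_l(j)&\text{if segment $l$ is nondecreasing,}\\ p_l(j)\,p_l(i)^{-1}&\text{otherwise,}\end{cases}
$$
and put $E(i,j)=E_1(i,j)\cdots E_h(i,j)$.

For $i\le j$, the element $E_l(i,j)$ is the product of the $c_t$ in segment $l$ with label in $\{i+1,\dots,j\}$. Thus $E(i,i)=1$, and (1) gives $E(i,j)=g$ for $i<j$.

Choose a matrix position $(a,b)$ at which $g$ differs from the identity. The $(s+1)\times(s+1)$ matrix
$$
R_{ij}=\bigl(E(i,j)-g\bigr)_{ab}
$$
is triangular with nonzero diagonal, so its rank is $s+1$.

On the other hand, $E(i,j)$ is a product of $2h$ matrices, each depending only on $i$ or only on $j$. Expanding the product writes $E(i,j)_{ab}$ as a sum of $d^{2h-1}$ terms of the form $\alpha(i)\beta(j)$. Hence $\operatorname{rank}R\le d^{4r+1}+1=s$, a contradiction. ∎

For free monoids there is a linear cube bound.

**Lemma 5.** *For every free monoid $S$, the number $\mu=2r+3$ is a cube bound for $(S,r)$.*

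*Proof.* List the factors of $U$, followed by those of $V$. We cut this list into blocks from left to right. For $j=1,\dots,\mu$, block $j$ is the longest next stretch that stays within one of the two products and has at most $\mu-j$ variable factors. We stop when the list is exhausted.

This process does exhaust the list. Otherwise every block $j$, except possibly the last block of $U$, has exactly $\mu-j$ variable factors. The blocks then contain at least
$$
\frac{\mu(\mu-1)}2-(\mu-1)=(r+1)(2r+1)=r\mu+1
$$
variable factors, but there are at most $r\mu$.

Let $B_1(z),\dots,B_b(z)$ be the products of the blocks, where $b\le\mu$. Choose distinct indices $\ell_1,\dots,\ell_b$ such that block $j$ has no variable factor for the bit $z_{\ell_j}$. This is possible because at most $(\mu-j)+(j-1)<\mu$ indices are forbidden at step $j$.

Identify the letters with distinct positive integers, and encode a word by
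$$
\langle a_0\cdots a_{l-1}\rangle=\sum_{i<l}a_iX^i.
$$
This encoding is injective, and $\langle uv\rangle=\langle u\rangle+X^{|u|}\langle v\rangle$. Therefore
$$
F(z):=\langle U(z)\rangle-\langle V(z)\rangle=\sum_{j=1}^bF_j(z),\qquad F_j(z)=\pm X^{\lambda_j(z)}\langle B_j(z)\rangle,
$$
where $\lambda_j(z)$ is the length of the word preceding block $j$ in its own product.

The function $\lambda_j$ is affine in $z$, with integer coefficients. Let $d_j$ be its coefficient of $z_{\ell_j}$. On functions $f:\{0,1\}^\mu\to\mathbb Z[X,X^{-1}]$, define
$$
\Delta_jf=f|_{z_{\ell_j}=0}-X^{-d_j}f|_{z_{\ell_j}=1}.
$$
Since $B_j$ does not depend on $z_{\ell_j}$, we have $\Delta_jF_j=0$. These operators are linear, and they commute because they act on distinct bits. Hence $\Delta_1\cdots\Delta_bF=0$.

Evaluated at $0$, this identity expresses $F(0)$ as a linear combination of values $F(z)$ with $z\ne0$. If all those values vanish, then $F(0)=0$, and so $U(0)=V(0)$. ∎

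## 3. Test sets for multiple context-free grammars

We use nondeleting multiple context-free grammars [23] whose start symbol produces a pair of words.

A *tuple grammar of dimension $K\ge2$* has finitely many *sorts* $A$, each with a dimension $\dim A\in\{0,\dots,K\}$. Its start sort has dimension $2$. Its rules have the form
$$
\rho:\quad A\to\tau(B_1,\dots,B_m),\qquad m\ge0.
$$
Here $\tau$ is a $(\dim A)$-tuple of words over $\Gamma\cup\{x_{i,j}:1\le i\le m,\ 1\le j\le\dim B_i\}$, in which each variable occurs exactly once. There is no bound on $m$.

A *derivation* of sort $A$ is a tree $\rho(t_1,\dots,t_m)$, where each $t_i$ is a derivation of sort $B_i$. Its *value* is obtained from $\tau$ by replacing $x_{i,j}$ with component $j$ of the value of $t_i$.

Given a morphism $\varphi:\Gamma^*\to S$, a *counterexample* is a derivation of the start sort whose value $(u,v)$ satisfies $\varphi(u)\ne\varphi(v)$.

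**Theorem 6.** *Given a tuple grammar of size $N$ and dimension $K$, and an integer $\mu\ge1$, one can compute in time $(NK^K)^{O(\mu)}$ a set $\mathcal T$ of derivations of the start sort, with SLPs for their values, that has the following property.*

*Let $S$ be any monoid such that $\mu$ is a cube bound for $(S,2K)$, and let $\varphi:\Gamma^*\to S$ be any morphism. If there is a counterexample, then $\mathcal T$ contains one.*

Derivations in $\mathcal T$ are represented as directed acyclic graphs (DAGs). We first construct $\mathcal T$ and then prove that it has this property.

### 3.1 Construction

**Defaults.** Run the usual marking algorithm: mark a sort when it has a rule whose argument sorts are all marked already. The rule used to mark $A$ is its *default rule*. Delete the unmarked sorts and all rules involving them. If the start sort is deleted, return $\mathcal T=\emptyset$.

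Each remaining sort $A$ has a unique derivation $t_A$ that uses only default rules. These *default derivations* share a DAG with at most $N$ nodes.

**Paths.** A *step* from $A$ to $B_i$ is a pair $(\rho,i)$, where $\rho:A\to\tau(B_1,\dots,B_m)$. It denotes the context
$$
\rho(t_{B_1},\dots,t_{B_{i-1}},\Box,t_{B_{i+1}},\dots,t_{B_m}).
$$
A *path* is a sequence of consecutive steps and denotes their composite context. There is an empty path at every sort.

A path from $A$ to $B$ has a value, computed by giving its hole the value $(y_1,\dots,y_{\dim B})$. This value is a $(\dim A)$-tuple of words in which each $y_j$ occurs exactly once. Erasing all letters of $\Gamma$ gives the *shape* of the path. Its *type* consists of $A$, $B$ and its shape.

A shape can be built by inserting the $y_j$ one at a time, with at most $2K$ choices each time. Thus there are at most
$$
H=N^2(2K)^K
$$
types. The type of a concatenation of paths is determined by the types of its factors.

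**Minimal paths.** Order paths first by length and then lexicographically, with the empty paths ordered arbitrarily. Every path has finitely many predecessors. Replacing a factor by a smaller path of the same type makes the whole path smaller and preserves its type.

Call a path *minimal* if it is the least path of its type. Empty paths are minimal, and every prefix of a minimal path is minimal. Distinct prefixes of a minimal path therefore have distinct types, so its length is less than $H$.

All minimal paths can be computed in time polynomial in $H$. Extend the minimal paths of length $l$ by one step, consider the extensions in lexicographic order, and keep those whose type has not yet appeared.

**The test set.** An *item* is a rule or a minimal path. Let $\mathcal T$ consist of all derivations of the start sort that can be assembled from fewer than $6\mu$ occurrences of items, with all unused argument positions filled by default derivations.

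An assembly is described by a tree with fewer than $6\mu$ nodes. Each node specifies an item, with at most $N+H$ choices, and its argument position in its parent, with at most $N$ choices. There are $(NH)^{O(\mu)}$ such descriptions.

Each description gives a DAG with $O(N+\mu H)$ nodes. Introducing one nonterminal for each component of each DAG node gives SLPs for its value. This proves the time bound.

### 3.2 Correctness

Fix $S$ and $\varphi$ as in the theorem.

A *piece* of a derivation is either a subtree or an occurrence of the context denoted by a nonempty path. In the second case, the subtree in the hole is not part of the piece. A *substitute* for a subtree is a derivation of the same sort. A substitute for a path is a path of the same type.

**Lemma 7.** *Suppose that a counterexample has $\mu$ pairwise disjoint pieces, each with a chosen substitute. Then replacing some nonempty set of these pieces by their substitutes gives a counterexample.*

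*Proof.* We associate a list of *strings* with each piece. For a subtree, these are the at most $K$ components of its value. For a path from $A$ to $B$, they are the possibly empty words over $\Gamma$ into which the variables $y_j$ cut the components of its value. There are $\dim A+\dim B\le2K$ of these. A substitute has the same number of strings, in the same places relative to the variables.

For $z\in\{0,1\}^\mu$, let $t_z$ be the derivation in which piece $i$ is replaced exactly when $z_i=1$. Every rule uses each variable exactly once. Consequently, the value of $t_z$ consists of fixed letters and the strings of the selected pieces or substitutes. Each string occurs exactly once, in an arrangement independent of $z$.

Applying $\varphi$ gives a read-$2K$ pair in $\mu$ bits. Its two sides differ at $z=0$. By the cube bound, they also differ at some $z\ne0$. ∎

Assume now that a counterexample exists.

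**Step 1: bounding the branching.** Choose a counterexample $t$ with the fewest nodes that carry a non-default rule. If there is no such node, then $t\in\mathcal T$. Otherwise, call such a node *lowest* if all its proper descendants carry default rules.

The subtrees at lowest nodes are disjoint. If there were $\mu$ of them, Lemma 7, with default derivations as substitutes, would give a counterexample with fewer non-default nodes. So there are fewer than $\mu$ lowest nodes.

Let $R$ be the set of lowest nodes together with their ancestors. It contains every non-default node. Call a node of $R$ a *joint* if it has either no child in $R$ or at least two. Since $R$ is a tree with fewer than $\mu$ leaves, there are fewer than $2\mu$ joints.

Every other node of $R$ has exactly one child in $R$ and default derivations at its other children, so it is a step. Thus $t$ consists of:

- fewer than $2\mu$ joints;
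- one possibly empty path directly above each joint;
- default derivations at the remaining children of the joints.

**Step 2: simplifying the paths.** Keep the joints and their arrangement fixed, and let each path vary within its type. Among the resulting counterexamples, choose one that minimizes the sum of the positions of its paths in the path order.

These paths do not contain $\mu$ disjoint non-minimal factors in total. Otherwise, apply Lemma 7 to those factors, using the minimal paths of the same types as substitutes. This gives a counterexample with a smaller sum.

Parse each path by repeatedly removing its shortest non-minimal prefix, until the remainder is minimal. Each removed prefix is a minimal path followed by one step. By the previous paragraph, there are fewer than $\mu$ removals in total.

The counterexample is therefore assembled from fewer than $2\mu$ joints, fewer than $\mu$ single steps, and fewer than $3\mu$ minimal paths. Each joint and each single step uses one rule as an item. Hence the counterexample belongs to $\mathcal T$. This proves Theorem 6. ∎

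### 3.3 A consequence for languages

A *test set* for a language $L$, relative to a class of monoids, is a subset of $L$ such that any two morphisms into a monoid of the class that agree on the subset also agree on $L$. The next result extends the context-free case [13, 17].

**Corollary 8.** *Fix $k$ and $d$. From a nondeleting multiple context-free grammar of dimension $k$, one can compute in polynomial time an SLP-compressed test set for its language, relative to all groups $\mathrm{GL}_d(\mathbb F)$. For $d=2$, this includes free groups and free monoids.*

*Proof.* Double every component, writing the second copy over a disjoint barred alphabet. The resulting tuple grammar has dimension $2k$ and generates the pairs $(w,\bar w)$ with $w$ in the language. Given morphisms $f$ and $g$, put $\varphi(a)=f(a)$ and $\varphi(\bar a)=g(a)$. Apply Lemma 4 and Theorem 6, noting that $\mathcal T$ does not depend on $\varphi$. Finitely generated free groups and free monoids embed in $\mathrm{SL}_2(\mathbb Z)$. ∎

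## 4. Finite-copying transducers

The next lemma applies the standard correspondence between finite copying and multiple context-free grammars [24] to two transducers at once.

**Lemma 9.** *Let $M_1,M_2$ be $k$-copying. In time $n^{O(k)}$, one can decide whether their domains agree on $L(\mathcal B)$. If they do, one can construct in the same time a tuple grammar of dimension $2k$ whose start sort has exactly the values*
$$
\{(M_1(t),M_2(t)) : t\in L(\mathcal B),\ \text{both outputs defined}\}.
$$

*Proof.* Read $\mathcal B$ bottom-up. Besides the start sort, use the sorts $(b,p_1,p_2,\alpha_1,\alpha_2)$. Here $b$ is a state of $\mathcal B$, $p_j$ is a look-ahead state of $M_j$, and $\alpha_j$ is a sequence of at most $k$ states of $M_j$. The dimension of this sort is $|\alpha_1|+|\alpha_2|$.

Give this sort one rule for every triple of transitions $(\beta,\theta_1,\theta_2)$ of the three automata that read the same input symbol and lead to $(b,p_1,p_2)$. These transitions determine the automaton states in the argument sorts. For $j=1,2$, complete the rule as follows.

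1. Form the tuple of words $\mathrm{rhs}(q,\theta_j)$, with $q$ running through $\alpha_j$.
2. Let the states called on $x_i$ in this tuple, from left to right, form the $j$-th sequence of the $i$-th argument sort.
3. Replace each occurrence of a call by the variable for its own component of that argument.

If a required transducer rule is missing, or a new sequence has length greater than $k$, mark the grammar rule *$j$-failing*. In that case use empty words for the components belonging to $M_j$, and empty $j$-th sequences in all argument sorts.

Construct the start rules in the same way from the two axioms. There is one start rule, with one argument, for each accepting state $b$ and each pair $(p_1,p_2)$. The grammar has size $n^{O(k)}$, and every variable occurs exactly once in its rule.

Derivations of the start sort correspond to trees $t$ with an accepting run of $\mathcal B$. Since $M_j$ is $k$-copying, $M_j(t)$ is defined exactly when the derivation has no $j$-failing rule. In that case the sorts record its call sequences. Induction from the leaves then shows that the corresponding components are the outputs of the listed states. In particular, component $j$ at the root is $M_j(t)$.

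The domains differ on $L(\mathcal B)$ exactly when some derivation of the start sort has a 1-failing rule and no 2-failing rule, or conversely. To test the first possibility, delete all 2-failing rules, remove the rules that occur in no derivation of the start sort, and check whether a 1-failing rule remains. The second test is symmetric.

If the domains agree, deleting all failing rules gives the required grammar. ∎

We use two known algorithms. Equality of words given by SLPs is decidable in polynomial time [17]. The compressed word problem of a finitely generated free group is decidable in polynomial time [16].

**Proof of Theorem 1.** Apply Lemma 9, and reject if the domains differ. Let $\mu$ be the cube bound from Lemma 4 for $r=4k$. It is a constant. Theorem 6 produces, in polynomial time, a list of SLP-compressed pairs $(u,v)$. The transducers are equivalent exactly when $uv^{-1}=1$ in $G$ for every listed pair. An SLP for $v^{-1}$ is obtained by reversing all right-hand sides and inverting all letters. This is the required reduction.

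For a free group whose generators $a_1,a_2,\dots$ are part of the input, first apply the embedding $a_j\mapsto b^jab^{-j}$ into $F(a,b)\le\mathrm{SL}_2(\mathbb Z)$.

For the converse, take an SLP for a word $w$. For each nonterminal, introduce an input symbol whose rank is the number of nonterminal occurrences in its right-hand side. Let $\mathcal B$, with the nonterminals as states, accept only the derivation tree of the SLP. A one-state total linear transducer, with the right-hand sides of the SLP as its rules, outputs $w$ on this tree. It is equivalent to the constant transducer with empty output exactly when $w=1$ in $G$. ∎

**Proof of Theorem 2.** Use the same algorithm with the cube bound $\mu=8k+3$ from Lemma 5, and compare the compressed words literally. Since $N=n^{O(k)}$ and $K=2k$, the running time is
$$
(NK^K)^{O(\mu)}=(nk)^{O(k^2)}.
$$
In a copyless transducer, induction from the root shows that no call sequence repeats a state. We can therefore take $k=n$, which gives exponential time.

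The lower bound is standard. Intersection emptiness for deterministic top-down tree automata is EXPTIME-complete [21]. Given $k$ such automata, let the axiom of $M_1$ call their $k$ initial states. Turn each transition $(q,f)\mapsto(q_1,\dots,q_m)$ into a rule with right-hand side $q_1(x_1)\cdots q_m(x_m)$. Then $M_1$ is $k$-copying, and its domain is the intersection. Compare it with a nowhere defined transducer. ∎

## 5. Without a fixed copying bound

We now prove Theorem 3. For the lower bounds, work in $F(a,b)$ and write $[u,v]=uvu^{-1}v^{-1}$. The input alphabet consists of unary symbols and one leaf symbol $e$.

Rules may use inverses of calls. To implement them, add for each state $q$ a state $\bar q$ whose rules are the formal inverses of the rules of $q$, with barred and unbarred states exchanged. In both reductions, the second transducer always outputs $1$.

### 5.1 PSPACE-hardness

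Intersection emptiness for deterministic finite automata is PSPACE-complete [14]. Take complete automata $\mathcal A_1,\dots,\mathcal A_s$. By repeating one of them, assume that $s$ is a power of two. The elements $a_j=b^jab^{-j}$ freely generate a subgroup of $F(a,b)$.

For each state $q$ of $\mathcal A_j$, with transition function $\delta_j$, use the rules
$$
q(\sigma(x))\to\delta_j(q,\sigma)(x),\qquad
q(e)\to\begin{cases}a_j&\text{if $q$ is accepting,}\\1&\text{otherwise.}\end{cases}
$$
Define $w_1(y_1)=y_1$ and
$$
w_{2l}(y_1,\dots,y_{2l})=[\,w_l(y_1,\dots,y_l),\ w_l(y_{l+1},\dots,y_{2l})\,].
$$
The word $w_s$ has length $s^2$. It becomes trivial when any argument is $1$. It is nontrivial on free generators, because nontrivial elements of different free factors do not commute.

As the axiom, take $w_s$ with $y_j$ replaced by a call to the initial state of $\mathcal A_j$. The transducer is total and $s^2$-copying. Its output is nontrivial exactly on the inputs accepted by all the automata. This proves (a).

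### 5.2 Ackermann-hardness

The class ACKERMANN consists of the problems decidable in time $\mathrm{Ack}(p(n))$ for some primitive recursive function $p$. Completeness is under primitive recursive reductions [19].

A *reset counter machine* has finitely many control states and finitely many counters over $\mathbb N$. Each transition increments one counter, resets one counter to zero, or decrements one counter. A decrement is blocked when the counter is zero. It is Ackermann-hard to decide whether a control state $s_f$ is reachable from a control state $s_0$ with all counters initially zero [19, 20].

Use one unary input symbol for each transition. The tree $\tau_l(\cdots\tau_1(e)\cdots)$ represents the sequence $\tau_1,\dots,\tau_l$.

For each counter $i$, introduce a transducer state $C_i$ with $C_i(e)\to1$ and
$$
C_i(\tau(x))\to\begin{cases}
a\,C_i(x)&\text{if $\tau$ increments $i$,}\\
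a^{-1}C_i(x)&\text{if $\tau$ decrements $i$,}\\
1&\text{if $\tau$ resets $i$,}\\
C_i(x)&\text{otherwise.}
\end{cases}
$$
On a valid run, $C_i$ outputs $a^{c_i}$, where $c_i$ is the final value of counter $i$.

For each control state $s$, introduce a transducer state $Z_s$. Let $Z_{s_0}(e)\to b$, and let $Z_s(e)\to1$ for $s\ne s_0$. For a transition $\tau$ with source $s'$, put
$$
Z_s(\tau(x))\to\begin{cases}
1&\text{if the target of $\tau$ is not $s$,}\\
[Z_{s'}(x),C_i(x)]&\text{if the target is $s$ and $\tau$ decrements $i$,}\\
Z_{s'}(x)&\text{otherwise.}
\end{cases}
$$

**Claim.** If $t$ represents a valid run from the initial configuration to control state $s$, then $Z_s(t)\notin\langle a\rangle$. Otherwise $Z_s(t)=1$.

We use induction on the length of the sequence. The claim is clear for $e$, and also when the last transition has a target other than $s$. So suppose that the last transition leads from $s'$ to $s$. Let $z$ be the output of $Z_{s'}$ on the preceding sequence.

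If that sequence is not a valid run to $s'$, then $z=1$, and the new output is $1$. Otherwise $z\notin\langle a\rangle$, and there are three cases.

- An increment or a reset is valid and leaves the output equal to $z$.
- A decrement with $c_i=0$ is invalid and gives $[z,1]=1$.
- A decrement with $c_i>0$ is valid and gives $[z,a^{c_i}]$. This element is nontrivial, because the centralizer of $a^{c_i}$ is $\langle a\rangle$. It lies in the commutator subgroup, which meets $\langle a\rangle$ trivially. So it lies outside $\langle a\rangle$.

This proves the claim. With axiom $Z_{s_f}(x_1)$, the transducer always outputs $1$ exactly when $s_f$ is unreachable. Since ACKERMANN is closed under complement, the lower bound in (b) follows.

### 5.3 The Ackermannian upper bound

We use the following consequence of the length bounds for Dickson's lemma [12]. There is a primitive recursive function $p$ with this property: if $m_0,\dots,m_h$ are monomials in $v$ variables, $\deg m_i\le n^{i+2}$ for all $i$, and no $m_j$ divides a later $m_i$, then $h\le\mathrm{Ack}(p(v+n))$.

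Embed the free group or free monoid in $\mathrm{SL}_2(\mathbb Z)$. For a tree $s$, let $D(s)$ record:

- the set of states that $\mathcal B$ can reach on $s$;
- the two look-ahead states of $s$;
- the set of transducer states that are defined on $s$.

The map $D$ is computed by a deterministic bottom-up automaton with $2^{O(n)}$ states. The value $D(s)$ determines whether $s$ belongs to $L(\mathcal B)$ and to each of the two domains.

Let $\mathrm{val}(s)$ list the matrix entries of the outputs on $s$ of all states of both transducers, with zeros for undefined outputs. It has at most $4n$ coordinates.

Suppose that the transducers are inequivalent, and let $t$ be a witness with the fewest nodes. Follow a longest branch of $t$, of length $h$. For $0\le i\le h$, write $t=T_i[s_i]$, where $s_i$ is the subtree at depth $i$ on this branch.

If only one output is defined on $t$, then the values $D(s_i)$ are distinct by minimality. Hence $h\le2^{O(n)}$.

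Otherwise, choose a matrix entry in which the two outputs differ. Whenever $D(s)=D(s_i)$, the tree $T_i[s]$ lies in $L(\mathcal B)$ and in both domains. Each output on it is a fixed product of constants and at most $n^{i+1}$ outputs of states on $s$. So the difference in the chosen entry equals $R_i(\mathrm{val}(s))$ for a polynomial $R_i(X)$ of degree at most $n^{i+1}$.

Add a variable $Y_\delta$ for each value $\delta$ of $D$, and put
$$
F_i=Y_{D(s_i)}R_i\in\mathbb Q[X,Y].
$$
Let $\xi_i$ be the point with $X=\mathrm{val}(s_i)$, $Y_{D(s_i)}=1$, and all other $Y_\delta=0$. Then $F_i(\xi_i)\ne0$.

For $j<i$, we have $F_j(\xi_i)=0$. If $D(s_j)\ne D(s_i)$, the factor $Y_{D(s_j)}$ vanishes. If $D(s_j)=D(s_i)$, the tree $T_j[s_i]$ is smaller than $t$ and so is not a witness, which gives $R_j(\mathrm{val}(s_i))=0$.

Consequently, $F_i$ does not belong to the ideal $I_i=(F_0,\dots,F_{i-1})$. Fix a degree-compatible monomial order. Let $m_i$ be the leading monomial of the nonzero normal form of $F_i$ modulo a Gröbner basis of $I_i$. Then
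$$
\deg m_i\le n^{i+1}+1\le n^{i+2}.
$$
The monomial $m_i$ lies outside the leading ideal of $I_i$, whereas every $m_j$ with $j<i$ lies inside it. Thus no $m_j$ divides a later $m_i$.

There are $2^{O(n)}$ variables, so the cited bound gives $h\le\mathrm{Ack}(p'(n))$ for a primitive recursive $p'$. Testing all trees up to this depth takes time elementary in $n$ and the depth bound. The problem is therefore in ACKERMANN. This completes the proof of Theorem 3. ∎

## 6. What remains open

The degree of the polynomial in Theorem 1 is doubly exponential in $k$. A cube bound polynomial in $r$ for free groups would extend the EXPTIME bound of Theorem 2 to them. We have not proved such a bound.

The lower bound in Theorem 3(b) uses inverses. The exact complexity of unrestricted equivalence over free monoids is not settled here.
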